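# Sharp exponents in the boundary regularity of fully nonlinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestre and Sirakov proved that viscosity solutions of the Pucci inequalities are $C^{1,\alpha}$ on the boundary, and that solutions of nonconvex fully nonlinear equations are $C^{2,\alpha}$ there, for an unspecified $\alpha>0$. Let $K$ be the ellipticity ratio. In the plane we determine the optimal first-order exponent for every $K$ and prove the estimate at that exponent. It is asymptotic to $3/K$. The optimal second-order exponent in the plane is of larger order: it is asymptotic to $2/(\pi\sqrt K)$. In every dimension $d$, both optimal exponents equal $1-\frac2\pi(K-1)+O(d(K-1)^2)$.

## 1. Introduction

Fix $0<\lambda<\Lambda$ and put $K=\Lambda/\lambda$. Let $\mathcal M^+(M)$ and $\mathcal M^-(M)$ be the maximum and minimum of $\operatorname{tr}(AM)$ over $\lambda I\le A\le\Lambda I$. Let $\Omega\subset\mathbb R^d$ with $0\in\partial\Omega$. We consider viscosity solutions in $\Omega\cap B_1$, continuous up to the boundary and equal to $g$ on $\partial\Omega\cap B_1$, of
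$$\mathcal M^+(D^2u)+\mu|Du|\ge-f_0,\qquad \mathcal M^-(D^2u)-\mu|Du|\le f_0,\tag{1.1}$$
where $\mu,f_0\ge0$ are constants, or of
$$F(D^2u,Du,X)=f(X).\tag{1.2}$$
As in [SS], we assume that $F(0,0,X)=0$, that $F(M,\xi,X)$ is $(\lambda,\Lambda)$-elliptic in $M$ and $\mu$-Lipschitz in $\xi$, and that
$$|F(M,\xi,X)-F(M,\xi,Y)|\le\bar C|X-Y|^{\bar\alpha}(|M|+|\xi|).$$
No convexity or differentiability of $F$ is assumed.

For $\alpha\in(0,1)$ consider the following statements. Each is required for every $\bar\alpha\in(\alpha,1)$, with $C$ depending only on $\alpha$, $\Omega$ and the structural constants.

**$\mathrm P_1(\alpha)$.** If $\Omega$ is $C^2$ and $u$ solves (1.1), then for each $X_0\in\partial\Omega\cap B_{1/2}$ there is an affine function $Q_{X_0}$ with
$$|u(X)-Q_{X_0}(X)|\le CW_1|X-X_0|^{1+\alpha},\qquad W_1=\|u\|_\infty+f_0+\|g\|_{C^{1,\bar\alpha}}.$$

**$\mathrm P_2(\alpha)$.** If $\Omega$ is $C^{2,\bar\alpha}$ and $u$ solves (1.2), then for each such $X_0$ there is a quadratic polynomial $Q_{X_0}$, satisfying (1.2) at $X_0$, with
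$$|u(X)-Q_{X_0}(X)|\le CW_2|X-X_0|^{2+\alpha},\qquad W_2=\|u\|_\infty+\|f\|_{C^{\bar\alpha}}+\|g\|_{C^{2,\bar\alpha}}.$$

Comparing the expansions at two points shows that the boundary gradient, respectively Hessian, has $C^\alpha$ norm at most $CW_j$. Let $\alpha_j(d,K)$ be the supremum of the $\alpha$ for which $\mathrm P_j(\alpha)$ holds.

### Previous results

The main theorems of Silvestre and Sirakov [SS, Theorems 1.1 and 1.2], which extend Krylov's estimates [Kr] to viscosity solutions, give $\alpha_1,\alpha_2>0$. Lian–Zhang [LZ] and Lian–Wang–Zhang [LWZ] weakened the assumptions on the domain, data and lower-order terms. Their results hold below the unspecified exponents of the flat model problems. The splitting question raised in [SS] was settled by Jesus [J].

In the plane, explicit boundary exponents follow from interior estimates for strong solutions, by odd reflection of $u$ or of its tangential derivative. Morrey's classical exponent is $1/K$. It was improved by Baernstein–Kovalev [BK] and Hou–Zhu [HoZ], whose exponents are about $1.37/K$ and $1.44/K$ for large $K$. For interior Hessian estimates, see Goffi [G] and the exponent $3/(2K+1)$ of Huang–Zhu [HuZ], which is sharp in the larger class of autonomous Beltrami equations.

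All these exponents are of order $1/K$. To my knowledge, neither boundary exponent had been determined for any $K>1$, nor asymptotically.

### New results

Let $\alpha_*=\alpha_*(K)$ be the unique root in $(0,1)$ of
$$\arctan\frac1{\sqrt K}+\frac{(1-\alpha)\sqrt K}{\sqrt{(1+\alpha K)(K+\alpha)}}\arctan\sqrt{\frac{K+\alpha}{1+\alpha K}}=\frac\pi4,\tag{1.3}$$
and put
$$\alpha^*(K)=\frac{\pi}{2\arctan\sqrt K}-1.$$
As $K\to\infty$, we have $\alpha_*\sim3/K$ and $\alpha^*\sim2/(\pi\sqrt K)$. As $K\to1$, both equal $1-\frac2\pi(K-1)+O((K-1)^2)$.

**Theorem A.** For every $K>1$, $\alpha_1(2,K)=\alpha_*(K)$. The endpoint statement $\mathrm P_1(\alpha_*)$ holds in the plane, even for $C^{1,\bar\alpha}$ domains.

**Theorem B.** For every $K>1$, $\alpha_*(K)\le\alpha_2(2,K)\le\alpha^*(K)$. Moreover,
$$\lim_{K\to\infty}\sqrt K\,\alpha_2(2,K)=\frac2\pi .$$

**Theorem C.** There is an absolute constant $C$ such that for all $d\ge2$ and $1<K\le2$,
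$$\alpha_*-C(d-2)(K-1)^2\le\alpha_1(d,K)\le\alpha_*,\qquad \alpha_1(d,K)\le\alpha_2(d,K)\le\alpha^*.$$
In particular, both exponents equal $1-\frac2\pi(K-1)+O(d(K-1)^2)$.

For example, $\alpha_1(2,3)\approx0.49$ and $\alpha_1(2,3)\le\alpha_2(2,3)\le\frac12$, whereas [HoZ] gives about $0.42$. I expect that $\alpha_2(2,K)=\alpha^*(K)$ for all $K$, but prove this only asymptotically, at both ends of the range.

### Notation

Write $X=(x,y)\in\mathbb R^{d-1}\times\mathbb R$ and $B_r^+=B_r\cap\{y>0\}$. Set
$$\epsilon=\frac{\sqrt K}{K+1},\qquad a(b,\sigma)=\begin{pmatrix}b^2+\sigma^2&b\\b&1\end{pmatrix},\qquad \mathcal D=\{(b,\sigma):\sigma\ge\epsilon(1+b^2+\sigma^2)\}.$$
For $\sigma>0$, the eigenvalue ratio of $a(b,\sigma)$ is at most $K$ exactly when $(b,\sigma)\in\mathcal D$. The set $\mathcal D$ is a Euclidean disc, symmetric under $b\mapsto-b$.

## 2. Reduction to Liouville theorems

Consider the following statements about functions that are continuous on $\{y\ge0\}$ and vanish on $\{y=0\}$.

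**$\mathrm L_1(\alpha)$.** If $\mathcal M^-(D^2u)\le0\le\mathcal M^+(D^2u)$ and $|u|\le C(1+|X|)^{1+\alpha}$, then $u=cy$.

**$\mathrm L_2(\alpha)$.** If $F(D^2u)=0$ for a $(\lambda,\Lambda)$-elliptic $F$ and $|u|\le C(1+|X|)^{2+\alpha}$, then $u$ is a quadratic polynomial.

**Lemma 2.1.** $\mathrm L_j(\alpha)$ implies $\mathrm P_j(\alpha)$. Moreover, $\alpha_2(d,K)\ge\alpha_1(d,K)$.

*Proof.* We use a standard blow-up argument; compare [Se]. Let $j=2$ and normalize $W_2=1$. Flatten the boundary by a map whose differential at $X_0=0$ is an isometry, and subtract an extension of $g$. Then $u$ vanishes on $\{y=0\}$ and solves an equation $G(D^2u,Du,X)=0$ in $B_{r_0}^+$. Here $G(\cdot,\xi,0)$ is $(\lambda,\Lambda)$-elliptic, $|G(0,0,0)|\le C$, and
$$|G(M,\xi,X)-G(M,\xi',0)|\le C|\xi-\xi'|+C|X|^{\bar\alpha}(1+|M|+|\xi|).\tag{2.1}$$

Call $Q=y(c_0+c'\cdot x+c_dy)$ admissible if $G(D^2Q,DQ(0),0)=0$. By ellipticity this condition determines $c_d$ from $c_0,c'$. Let $Q_r$ minimize $\|u-Q\|_{L^\infty(B_r^+)}$ among admissible $Q$, and write the minimum as $r^{2+\alpha}e(r)$. It suffices to bound $e$ uniformly, since summing $Q_r-Q_{2r}$ over dyadic radii then gives the expansion.

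If there is no such bound, there are $u_n,G_n$ and $r_n\to0$ with
$$\theta_n:=e_n(r_n)\ge\tfrac12\sup_{[r_n,r_0]}e_n\to\infty.$$
Write $Q_n$ for the minimizer at radius $r_n$. Dyadic summation shows that its coefficients are $O(\theta_n)$, and that
$$w_n(X)=\frac{(u_n-Q_n)(r_nX)}{\theta_nr_n^{2+\alpha}}\quad\text{satisfies}\quad |w_n|\le C(1+|X|)^{2+\alpha}.$$
The operators $F_n(M)=G_n(D^2Q_n+\theta_nr_n^\alpha M,DQ_n(0),0)/(\theta_nr_n^\alpha)$ are $(\lambda,\Lambda)$-elliptic and vanish at $0$. Since $\alpha<\bar\alpha$, (2.1) gives, in the viscosity sense on bounded sets,
$$|F_n(D^2w_n)|\le o(1)\,(1+|Dw_n|+|D^2w_n|).$$

By Hölder estimates up to the boundary and stability [CC], a subsequence converges locally uniformly to a solution $w$ as in $\mathrm L_2(\alpha)$. So $w$ is quadratic. After a correction $o(\theta_nr_n^\alpha)y^2$, the polynomial $Q_n+\theta_nr_n^{2+\alpha}w(\cdot/r_n)$ is admissible. It is within $o(\theta_nr_n^{2+\alpha})$ of $u_n$ on $B_{r_n}^+$, contradicting the definition of $\theta_n$.

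For $j=1$, subtract the affine Taylor polynomial of $g$ and take all $cy$ as admissible. The boundary values of $w_n$ are locally $O(r_n^{\bar\alpha-\alpha})$, and the errors in the Pucci inequalities have the form above. The same argument applies.

Finally, let $\alpha<\alpha_1(d,K)$. Applying $\mathrm P_1$ with a larger exponent on $B_R^+$ and letting $R\to\infty$ gives $\mathrm L_1(\alpha)$. Let $u$ be as in $\mathrm L_2(\alpha)$. By [CC, Theorem 5.3] and the gradient estimate [SS, Theorem 1.4(a)], its tangential derivatives satisfy the hypotheses of $\mathrm L_1(\alpha)$. Hence $u=y\,c'\cdot x+v(y)$, and the equation forces $v''$ to be constant. Thus $\mathrm L_2(\alpha)$ holds. ∎

## 3. The upper bounds

### The Pucci solution in a quadrant

Homogeneous solutions of Pucci's equations in planar cones were computed by Leoni [Le]. We derive the one we need. For $|z|\le K^{-1/2}$ let
$$\vartheta(z)=\int_0^z\frac{(1+K)(1+Kv^2)\,dv}{(1+v^2)\,\bigl(1+\alpha K+K(K+\alpha)v^2\bigr)}.$$
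By partial fractions, $\vartheta(K^{-1/2})$ is the left side of (1.3). It decreases strictly in $\alpha$, from $\pi/2$ at $\alpha=0$ to $\arctan K^{-1/2}<\pi/4$ at $\alpha=1$. So $\alpha_*$ is well defined.

Take $\alpha=\alpha_*$. Parametrize the polar angle by $\theta=\pi/4-\vartheta(z)$, and define $\phi>0$ on $(0,\pi/2)$ by
$$\frac{\phi'(\theta)}{\phi(\theta)}=\frac{(1+\alpha)(1+K)z}{1-Kz^2},\qquad\phi(\pi/4)=1.$$
Near each endpoint $\phi/\phi'$ is smooth, and it vanishes there with derivative $1$. So $\phi$ extends smoothly, with simple zeros at both ends. In the polar frame, the Hessian of $\Phi=r^{1+\alpha}\phi(\theta)$ is
$$\frac{\alpha(1+\alpha)r^{\alpha-1}\phi}{1-Kz^2}\Bigl[(1,z)\otimes(1,z)-K\,(z,-1)\otimes(z,-1)\Bigr].$$
Thus $\mathcal M^+(D^2\Phi)=0$. Writing $(h,y)$ for the coordinates in the quadrant, we have
$$\operatorname{tr}(a(b,\sigma)D^2\Phi)\le0\ \text{ for }(b,\sigma)\in\mathcal D,\qquad \Phi\asymp r^{\alpha_*}\min(h,y),\qquad|D\Phi|\asymp r^{\alpha_*}.\tag{3.1}$$
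The implied constants are absolute for $K\le2$.

The odd extension of $\Phi$ in $h$ is locally $C^{1,1}$ in $\{y>0\}$. It satisfies the homogeneous Pucci inequalities almost everywhere, hence in the viscosity sense. Adding dummy variables gives $\alpha_1(d,K)\le\alpha_*$.

### A Bellman equation with two operators

Let $\Theta=2\arctan\sqrt K$, so that $\cos\Theta=(\lambda-\Lambda)/(\lambda+\Lambda)$ and $(1+\alpha^*)\Theta=\pi$. For $x,y\ge0$ set
$$Z=x+e^{i\Theta}y,\qquad u=\operatorname{Im}Z^{2+\alpha^*}.$$
Then $u=0$ on $\{y=0\}$ and $u_x=0$ on $\{x=0\}$, so the even extension in $x$ is $C^2$. In the quadrant, $\Delta u=2\cos\Theta\,u_{xy}$, and $u_{xy}$ has the sign of $\sin(\Theta+\alpha^*\arg Z)\ge0$. Hence the extension solves the $(\lambda,\Lambda)$-elliptic equation
$$\tfrac{\lambda+\Lambda}2\,\Delta u+(\Lambda-\lambda)|u_{xy}|=0 .$$
This proves $\alpha_2(d,K)\le\alpha^*$. Fernández-Real [FR] glues complex powers in a similar way for an interior problem.

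## 4. Proofs of Theorems A and C

We double variables in the manner of Ishii–Lions [IL], keeping the two points at equal height. The convexity of $\mathcal D$ then allows the two points to carry unrelated coefficient matrices. Consider, with $k\ge0$ continuous,
$$\mathcal M^+(D^2u)\ge-k(X)(1+|Du|),\qquad\mathcal M^-(D^2u)\le k(X)(1+|Du|).\tag{4.1}$$
If $d\ge3$, assume $K\le2$.

**Lemma 4.1.** Let $u$ solve (4.1), and let $\Psi(h,y)$, $\Gamma$, $\zeta$ be $C^2$. Suppose that
$$u(X)-u(\bar X)-\Psi\Bigl(\frac{|x-\bar x|}2,\frac{y+\bar y}2\Bigr)-\Gamma(y-\bar y)-\zeta(X)-\zeta(\bar X)$$
has an interior local maximum with $x\ne\bar x$. Let $\xi,\bar\xi$ be the gradients of the resulting test functions for $u$ at $X,\bar X$. Then for some $a\in a(\mathcal D)$,
$$\operatorname{tr}(aD^2\Psi)+\nu\frac{|\Psi_h|}h\ge-C\|D^2\zeta\|_\infty-C\bigl(k(X)+k(\bar X)\bigr)(1+|\xi|+|\bar\xi|),$$
where $\nu=C_0(d-2)(K-1)^2$ and $C_0$ is absolute.

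*Proof.* Rotate so that $x-\bar x$ is a positive multiple of $e_1$. Let $\varphi$ be the function subtracted from $u(X)-u(\bar X)$. For each $\delta>0$, [CIL, Theorem 3.2] gives a limiting superjet $(\xi,M)$ at $X$ and a limiting subjet $(\bar\xi,\bar M)$ at $\bar X$ with
$$Mv\cdot v-\bar M\bar v\cdot\bar v\le D^2\varphi\,(v,\bar v)\cdot(v,\bar v)+\delta(|v|^2+|\bar v|^2).\tag{4.2}$$

Choose $A,\bar A$ realizing $\mathcal M^+(M)$ and $\mathcal M^-(\bar M)$. Order the coordinates as $y,x_1,x_2,\dots$. Cholesky factorization gives $A/A_{yy}=\sum_{i=0}^{d-1}v_i\otimes v_i$, where
$$v_0=(1,b,*),\qquad v_1=(0,\sigma,*),\qquad v_i=(0,0,*)\quad(i\ge2).$$
The leading $2\times2$ block has eigenvalue ratio at most $K$, so $(b,\sigma)\in\mathcal D$. Factor $\bar A$ in the same way.

Sum (4.2) over the pair $(v_1,-\bar v_1)$ and the pairs $(v_i,\bar v_i)$, $i\ne1$. The left side becomes $\mathcal M^+(M)/A_{yy}-\mathcal M^-(\bar M)/\bar A_{yy}$, which (4.1) bounds from below. On the right, $\Gamma$ contributes nothing, because paired vectors have equal $y$-components. The function $\Psi$ contributes
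$$\operatorname{tr}\Bigl(a\bigl(\tfrac{b-\bar b}2,\tfrac{\sigma+\bar\sigma}2\bigr)D^2\Psi\Bigr)+S\,\frac{\Psi_h}h,$$
where $S$ is the sum of the squared starred parts of the half-differences of the pairs.

The argument of $a$ lies in $\mathcal D$, by symmetry and convexity. Each row of either Cholesky factor is within $C(K-1)$ of the corresponding row of the identity, so $S\le\nu$. Let $\delta\to0$. ∎

**Proposition 4.2.** Let $u$ solve (4.1) in $B_1^+$, with $|u|\le1$ and $u=0$ on $\{y=0\}$. Assume one of the following.

(i) $d=2$, $\alpha=\alpha_*$, and $k=C_1y^{\bar\alpha-1}$ with $\alpha<\bar\alpha<1$.

(ii) $d\ge3$, $k=0$, and $1+\alpha=(1+\alpha_*)(1-\eta)>1$, where $\eta=C_2\nu$ for a suitable absolute constant $C_2$.

Then $|u-Gy|\le C|X|^{1+\alpha}$ for some number $G$ with $|G|\le C$.

*Proof.* Below, $\zeta\ge0$ is smooth, vanishes on $B_{r_0/2}$, and is at least $2$ outside $B_{3r_0/4}$. In each step we first choose $r_0$ small and then $A$ large.

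*Step 1. In case (i), $u$ is Lipschitz near $0$.* The function $A(y-y^{1+\alpha})+\zeta$ strictly violates the first inequality of (4.1) in $B_{r_0}^+$, because $\alpha<\bar\alpha$. Comparing it with $\pm u$ gives $|u|\le Cy$ near $0$. By rescaling on the balls $B_{y/2}(X)$, it remains to prove an interior Lipschitz bound when $|u|\le1$ and $k$ is constant.

Let $\omega(s)=s-s^{3/2}$. Suppose that
$$u(X)-u(\bar X)-A\omega(|x-\bar x|)-A\omega(|y-\bar y|)-\zeta(X)-\zeta(\bar X)$$
has a positive maximum on $\bar B_{r_0}\times\bar B_{r_0}$. Replace both absolute values $|s|$ by $(s^2+\delta^2)^{1/2}$. For small $\delta$ the maximum is attained at interior points, whose distance stays bounded below as $\delta\to0$. Passing to a subsequence and exchanging the coordinates if necessary, we may assume that $|x-\bar x|$ stays bounded below. Lemma 4.1 then gives $cAr_0^{-1/2}\le CA+C(r_0)$, a contradiction. So the maximum is not positive, which gives the Lipschitz bound in $B_{r_0/2}$.

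*Step 2. Horizontal differences.* In case (i), take $\Psi=\Phi-\Phi^{1+\eta}$, with $\eta>0$ so small that $\alpha'=\alpha+\eta(1+\alpha)<\bar\alpha$. By (3.1), near the origin $\Psi\ge0$, and for all $a\in a(\mathcal D)$,
$$\operatorname{tr}(aD^2\Psi)\le-c\,\Phi^{\eta-1}|D\Phi|^2\le-c\,y^{\alpha'-1}.$$
In case (ii), take $\Psi=\Phi^{1-\eta}$ and $\alpha'=\alpha$. Since $|D\Phi|/\Phi\ge c/h$, a large $C_2$ gives
$$\operatorname{tr}(aD^2\Psi)+\nu\frac{|\Psi_h|}h\le(1-\eta)\Phi^{-\eta}|D\Phi|\Bigl(\frac\nu h-\frac{\eta|D\Phi|}{2\Phi}\Bigr)\le-c\,y^{\alpha'-1}.$$

We claim that, in $\bar B_{r_0}^+$,
$$u(x,y)-u(\bar x,y)\le A\Psi(|x-\bar x|/2,y)+\zeta(x,y)+\zeta(\bar x,y).$$
If not, every point of maximal violation has $y>0$, has $x\ne\bar x$, and lies inside $B_{r_0}$. Allow different heights, add the penalty $\Gamma(s)=js^2$, and let $j\to\infty$. A subsequence of the penalized maximizers converges to such a point. In case (i), Step 1 bounds $\xi$ and $\bar\xi$; in case (ii) they play no role. Lemma 4.1 gives $cAy^{\alpha'-1}\le C(1+k)$, which is impossible for large $A$.

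Consequently, for small $r$,
$$|u(x,y)-u(0,y)|\le C_3r^{1+\alpha}\qquad\text{for }|x|\le r,\ 0\le y\le r.\tag{4.3}$$

*Step 3. The vertical direction.* Put $G_r=u(0,r)/r$. On the cylinder in (4.3), consider
$$u(x,y)-G_ry-A(r^\alpha y-y^{1+\alpha})-2C_3r^{\alpha-1}|x|^2 ,$$
and let $m$ be its maximum on the axis $x=0$. By (4.3), the function is less than $m$ on the lateral boundary and at most $C_3r^{1+\alpha}$ on the top and bottom.

If $m>C_3r^{1+\alpha}$, there is therefore an interior maximum. At that point (4.1), with Step 1 in case (i), gives $cAy^{\alpha-1}\le Cr^{\alpha-1}+Ck$. This is false for large $A$, independently of $r$.

The same argument applies to $-u$. Hence $|u-G_ry|\le Cr^{1+\alpha}$ on the cylinder. In particular $|G_r-G_{r/2}|\le Cr^\alpha$, and dyadic summation finishes the proof. ∎

**Proof of Theorem A.** Normalize $W_1=1$ and flatten the boundary locally by a conformal map $\varphi$ from a half-disc. By the Kellogg–Warschawski theorem [Po, Chapter 3], $\varphi$ is $C^{1,\bar\alpha}$ up to the flat boundary, with $\varphi'\ne0$. Cauchy's estimate gives $|\varphi''|\le Cy^{\bar\alpha-1}$.

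Mollifying $g\circ\varphi$ at scale $y$ gives a $C^{1,\bar\alpha}$ extension $\tilde g$ with $|D^2\tilde g|\le Cy^{\bar\alpha-1}$. Since $D\varphi$ is a multiple of a rotation, $u\circ\varphi-\tilde g$ solves (4.1) with the same $\lambda,\Lambda$ and with $k=Cy^{\bar\alpha-1}$. Proposition 4.2(i) yields $\mathrm P_1(\alpha_*)$. Section 3 gives optimality. ∎

**Proof of Theorem C.** Let $d\ge3$. If $(1+\alpha_*)(1-\eta)>1$, rescaling Proposition 4.2(ii) gives $\mathrm L_1$ for every exponent below $(1+\alpha_*)(1-\eta)-1$. By Lemma 2.1, $\alpha_1(d,K)\ge\alpha_*-2\eta$. Otherwise this bound is trivial. The remaining assertions follow from Theorem A, Lemma 2.1 and Section 3. ∎

## 5. Proof of Theorem B

The inequalities $\alpha_*\le\alpha_2(2,K)\le\alpha^*$ are already proved. Since $\epsilon\sim K^{-1/2}$, Lemma 2.1 reduces Theorem B to the following statement.

**Proposition 5.1.** Let $d=2$ and $0<\kappa<2/\pi$. For all large $K$, $\mathrm L_2(\alpha)$ holds for every $\alpha<\kappa\epsilon$.

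Suppose this fails along a sequence $K\to\infty$, with nonquadratic solutions $u=u_K$. We use two entries of $D^2u$ as independent variables. In the limit we obtain a growing triangle in that plane, whose area satisfies a differential inequality incompatible with $\kappa<2/\pi$.

In this section $K$ is large. The constants $c,C$ do not depend on $K$, but may depend on the fixed parameters $\delta,T,I,\tau_0$ introduced below. Put $N=K^6$ and $L=2\log N$, so that $\epsilon L^2\to0$.

### 5.1. Normalization

We identify $(x,y)$ with $z=x+iy$. Nirenberg's interior $C^{2,\gamma}$ theorem in the plane [N], valid for viscosity solutions by approximation, combines with [SS, Theorem 1.2] to show that $u$ is $C^2$ up to the boundary. By scaling, $D^2u=O(|z|^\alpha)$ at infinity.

Subtract the second-order Taylor polynomial of $u$ at $0$, and write
$$p=u_{xx},\qquad q=u_{xy}.$$
By ellipticity the equation takes the form $u_{yy}=-E(p,q)$, with $E$ Lipschitz and $E(0)=0$. Where $E$ is differentiable, the tangent plane of $\{F=0\}$ contains no direction $M$ with $\mathcal M^-(M)>0$. By duality, its normal is a multiple of a matrix between $\lambda I$ and $\Lambda I$. Thus, almost everywhere,
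$$E_p=b^2+\sigma^2,\qquad E_q=2b,\qquad(b,\sigma)\in\mathcal D.\tag{5.1}$$
In particular $|DE|\le CK$.

We use standard facts on planar quasiregular maps [AIM]. A tangential difference quotient $v$ of $u$ satisfies the homogeneous Pucci inequalities, so $v_y+iv_x$ is $K$-quasiregular. It is real on $\{y=0\}$. Reflecting and passing to the limit, we extend $q+ip$ to a nonconstant $K$-quasiregular map of $\mathbb C$.

By Stoilow factorization this map is an entire function composed with a quasiconformal homeomorphism of $\mathbb C$. The growth bound forces the entire function to be a polynomial. So $q+ip$ is a proper branched covering with finitely many critical values.

The quantity $\sup_{B_r}|p|$ tends to infinity and is $o(r^{\kappa\epsilon})$. Choose a large radius at which $r^{-\kappa\epsilon}\sup_{B_r}|p|$ is at least as large as at all larger radii. Rescale $z$ and $u$, and change the sign of $u$ if necessary. These operations preserve the class of equations. We arrive at
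$$\sup_{B_r}|p|\le r^{\kappa\epsilon}\quad(r\ge1),\qquad p(z_0)=1\ \text{ for some }z_0\in\bar B_1^+,$$
with all critical values of modulus less than $\epsilon$.

Let $\Sigma$ be the component of $\{p>\epsilon\}$ containing $z_0$. Then $\Sigma\subset\{y>0\}$, and $(p,q)$ maps $\Sigma$ quasiconformally onto the half-plane $\Pi=\{p>\epsilon\}$. For $\tau\ge0$ define
$$P_K(\tau)=\max\{p(z):z\in\Sigma,\ |z|\le e^{\tau/\epsilon}\}.$$
By Helly's theorem we may assume that $P_K\to P$ pointwise. The limit is nondecreasing, and $1\le P(\tau)\le e^{\kappa\tau}$.

Quasiregularity gives $|Dp|^2+|Dq|^2\le2K(q_xp_y-q_yp_x)$. Caccioppoli's argument, followed by the maximum and minimum principles for $q$ on discs, gives for every disc
$$\int_{B_{2r}(z)}(|Dp|^2+|Dq|^2)+\Bigl(\operatorname*{osc}_{B_r(z)}q\Bigr)^2\le CK^2\sup_{B_{4r}(z)}p^2.\tag{5.2}$$

### 5.2. Three potentials

Define
$$\psi=xp+yq-u_x,\qquad\chi=xq-yE-u_y,$$
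$$W=-u+xu_x+yu_y-\tfrac12(x^2p+2xyq-y^2E).$$
These functions are in $W^{1,2}_{\rm loc}$, and
$$d\psi=x\,dp+y\,dq,\qquad d\chi=x\,dq-y\,dE,\qquad2\,dW=y^2dE-2xy\,dq-x^2dp.$$
From (5.2), $|DE|\le CK$ and $u_x=\int_0^yq\,dy'$, we get
$$r|\psi|+r|\chi|+|W|\le CK^2r^{2+\kappa\epsilon}\quad\text{on }B_r^+,\ r\ge1,\tag{5.3}$$
$$|\psi-xp|\le CKy(1+|z|)^{\kappa\epsilon}.\tag{5.4}$$

Quasiconformal changes of variables preserve $W^{1,2}_{\rm loc}$ and the chain rule. We may therefore regard all these quantities, restricted to $\Sigma$, as functions on $\Pi$. There $\chi$ and $W$ are locally Lipschitz, and $\psi$ is $C^1$ with $\psi_p=x$ and $\psi_q=y>0$.

Each $\psi(p,\cdot)$ maps onto $\mathbb R$. Indeed, if it were bounded on a half-line, then $y\to0$ along a sequence with $|q|\to\infty$. Then $|x|\to\infty$, and (5.4) would force $|\psi|\to\infty$.

So $(p,t)$, with $t=\psi$, are $C^1$ coordinates ranging over $(\epsilon,\infty)\times\mathbb R$. Put
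$$s=x/y,\qquad\rho=y\sqrt{(s-b)^2+\sigma^2}.$$
Substituting (5.1) into the three differentials gives, almost everywhere in these coordinates,
$$\begin{aligned}q_p&=-s,&\chi_p&=-\rho^2/y,&W_p&=\rho^2/2,\\ q_t&=1/y,&\chi_t&=s-2b,&W_t&=y(b-s).\end{aligned}\tag{5.5}$$
In particular,
$$2W_p=W_t^2+\sigma^2y^2.\tag{5.6}$$
We study the width $D(p,t)=q(p,t)-q(p,-t)$, which is positive and increasing in $t>0$.

### 5.3. The width is almost convex

**Lemma 5.2.** Fix $\delta,T>0$. For $1\le r\le e^{T/\epsilon}$ there is a convex nonincreasing function $H_r:[\delta,\infty)\to[0,CK^3]$, vanishing for $p\ge P_K(\epsilon\log(Nr))$, such that
$$D(p,r/N)-2/N\le H_r(p)\le D(p,Nr).$$

*Proof.* There are $x_\pm\in\pm[K^3r,2K^3r]$ with $|p|<\delta$ on $\{x_\pm\}\times[0,r]$. Otherwise, since $p=0$ on $\{y=0\}$, the integral of $p_y^2$ over one of the two corresponding rectangles would be at least $\delta^2K^3$, contradicting (5.2).

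Let $R=(x_-,x_+)\times(0,r)$ and
$$H_r(p_0)=\frac1r\int_{x_-}^{x_+}\bigl(p(x,r)-p_0\bigr)_+\mathbf 1_\Sigma(x,r)\,dx.$$
Only the comparison with $D$ needs proof. Let $\eta$ be smooth and vanish on $(-\infty,\delta]$. Integration by parts and $q_x=p_y$ give
$$\int_{R\cap\Sigma}(r-y)\eta'(p)(q_xp_y-q_yp_x)=\int_{R\cap\Sigma}\eta(p)\,p_y=r\int\eta'(p_0)H_r(p_0)\,dp_0 .$$
Changing variables on the left, we find for almost every $p_0$
$$H_r(p_0)=\int_{\{q\,:\,z(p_0,q)\in R\}}(1-y/r)\,dq.$$

By (5.3), $|\psi|\le Nr$ on $R$, which gives the upper bound. By (5.4), a point with $p\ge\delta$, $|\psi|\le r/N$ and $y<r$ has $|x|<K^3r$, so it lies in $R$. Since $y\,dq=d\psi$ for fixed $p$,
$$H_r(p_0)\ge\int_{\{|\psi|\le r/N\}}(1-y/r)\,dq=D(p_0,r/N)-2/N.$$
Both bounds extend to all $p_0$ by continuity. ∎

### 5.4. Estimates on the level curves of $\psi$

Fix $T>\tau_0\ge0$ and a compact interval $I\subset(0,P(\tau_0))$. Let $\zeta(p)=\operatorname{dist}(p,\mathbb R\setminus I)$ and $t_0=Ne^{\tau_0/\epsilon}$. With $t=e^\ell$, define
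$$A(\ell)=\int_ID(p,t)\,dp,\qquad J(\ell)=\sum_\pm\int_I\zeta\,(|b|+|s-b|)(p,\pm t)\,dp,$$
$$\theta(\ell)=e^{-\ell}\Bigl(t_0+\int_{-\infty}^\ell J(\ell')e^{\ell'}d\ell'\Bigr).$$
Then $\theta'+\theta=J$ and $A'=t\sum_\pm\int_Idp/y(p,\pm t)$.

**Lemma 5.3.** For almost every $t=e^\ell\in[t_0,e^{T/\epsilon}]$, on the two lines $(p,\pm t)$ we have
$$\sup_I|W|\le Ct^2,\qquad\int_I\zeta|\chi|\,dp\le Ct\theta,\qquad\int_I\zeta|s-b|\,dp\le C\sqrt{\theta A'}.\tag{5.7}$$
If $\log t_0\le\ell_0$ and $\ell_0+L\le\ell_1\le T/\epsilon$, then
$$\int_{\ell_0+L}^{\ell_1}(\theta+J)\,d\ell\le C\Bigl(1+A(\ell_1)+\sqrt{A(\ell_1)(\ell_1-\ell_0)/\epsilon}\Bigr).\tag{5.8}$$

*Proof.* Follow the segment from a point realizing $P_K(\tau_0)$ towards the origin. It stays in $\Sigma$ until $p$ first equals $\epsilon$. By (5.3), for every $p\in(\epsilon,P_K(\tau_0)]$ there is therefore a number $t_p$ with
$$|t_p|+|\chi(p,t_p)|\le t_0,\qquad|W(p,t_p)|\le t_0^2.\tag{5.9}$$

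By (5.6), $W_p+vW_t\ge-v^2/2$ for every constant $v$. Integrating along segments gives
$$W(p_2,t_2)-W(p_1,t_1)\ge-\frac{(t_2-t_1)^2}{2(p_2-p_1)}\qquad(p_2>p_1).$$
Let $|t'|\le t$. Comparing with the points (5.9) at fixed values of $p$ on either side of $I$ gives $|W(p,t')|\le Ct^2$ on $I$. Hence $\int_I\rho^2(p,t')\,dp\le Ct^2$.

Integrating $\chi_t=s-2b$ from $t_p$ gives $\int_I\zeta|\chi(p,t')|\,dp\le Ct\theta(\ell)$. Hence, on the line $(p,t')$,
$$\int_I\zeta^2\frac{\rho^2}y\,dp=2\int_I\zeta\zeta'\chi\,dp\le Ct\theta(\ell).$$
Now $|s-b|\le\rho/y$ and $b^2\le\sigma/\epsilon\le\rho/(\epsilon y)$. By Cauchy–Schwarz, on almost every such line,
$$\int_I\zeta|s-b|\,dp\le C\Bigl(t\theta(\ell)\int_I\frac{dp}y\Bigr)^{1/2},\qquad\int_I|b|\,dp\le C\Bigl(\frac t\epsilon\int_I\frac{dp}y\Bigr)^{1/2}.\tag{5.10}$$
This proves (5.7).

Integrating (5.10) over $|t'|\le t$ gives $\theta\le1+C\sqrt{(\theta+1/\epsilon)A}$. Lemma 5.2, applied with $T+1$, gives $A\le CK^3$. So $\theta\le N$.

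Taking $t'=\pm t$ in (5.10) gives $J\le\theta/2+\omega$, where $\omega=C(A'+\sqrt{A'/\epsilon})$. Thus $\theta'+\theta/2\le\omega$, and
$$\theta(\ell)\le Ne^{-(\ell-\ell_0)/2}+\int_{\ell_0}^\ell e^{-(\ell-\ell')/2}\omega(\ell')\,d\ell'.$$
Since $Ne^{-L/2}=1$, the left side of (5.8) is at most $C+C\int_{\ell_0}^{\ell_1}\omega$. Cauchy–Schwarz gives (5.8). ∎

**Lemma 5.4.** The functions $h_K(p,\tau)=\frac12D(p,e^{\tau/\epsilon})$ are bounded on compact subsets of $(0,\infty)^2$, uniformly for large $K$.

*Proof.* Fix $T>0$ and $\delta<1/3$. Use the preceding lemmas with $I=[\delta,3\delta]$, $\tau_0=0$, and $T+1$ in place of $T$.

Let $T/\epsilon\le\ell\le(T+1)/\epsilon$ and $H=H_{e^\ell/N}$. This function is convex, nonnegative, and vanishes for $p\ge C$. So $H(p+\delta)\le(1-c)H(p)$, and therefore $\int_I\zeta'H\ge c\int_IH$. Also, by (5.5), $\int_I\zeta'D(p,e^\ell)\,dp\le J(\ell)$. Lemma 5.2 now gives
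$$cA(\ell-L)\le J(\ell)+A(\ell)-A(\ell-L)+1.$$

Suppose that, within this range, $A(\ell_0)=M\ge1$ and $A(\ell_0+L+\Delta)\le2M$ with $\Delta\ge L$. Integrate the last inequality over $[\ell_0+L,\ell_0+L+\Delta]$ and use (5.8):
$$cM\Delta\le C\bigl(\Delta+LM+\sqrt{M\Delta/\epsilon}\bigr).$$
If $M$ exceeds a large constant, this forces $\Delta\le C(L+1/(\epsilon M))$. In other words, starting from the value $M$, the function $A$ doubles within time $C(L+1/(\epsilon M))$.

Start with $M=A(T/\epsilon)$. After at most $CL$ doublings, $A$ exceeds $N$. The total time is at most $C(L^2+1/(\epsilon M))$, which is less than $1/\epsilon$ if $M$ exceeds a large constant. This contradicts $A\le CK^3$.

So $A(T/\epsilon)\le C$. Since $H_r$ is nonincreasing, Lemma 5.2 gives $D(p,t)\le C$ for $p\ge3\delta$ and $t\le e^{T/\epsilon}/N^2$. ∎

### 5.5. The limit is a triangle

Apply Helly's theorem to the increasing functions $h_K(p,\cdot)$ for rational $p$. Use Lemma 5.2, together with $\epsilon\log N\to0$. Along a subsequence, and for all $\tau$ outside a countable set, $h_K(\cdot,\tau)$ then converges pointwise to a finite convex function $h(\cdot,\tau)$ that vanishes for $p>P(\tau+)$. The limit is nondecreasing in $\tau$, and the convergence also holds in $L^1_{\rm loc}$.

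Let $\mathcal O$ be the open set $\{\tau>0,\ 0<p<P(\tau-)\}$. Fix a compact rectangle in $\mathcal O$. Choose $\tau_0$ below its $\tau$-range and $I\subset(0,P(\tau_0))$ containing its $p$-range in the interior. Superscripts $\pm$ denote evaluation at $(p,\pm t)$, where $t=e^{\tau/\epsilon}$.

Since $d\tau=\epsilon\,d\ell$, Lemma 5.4 and (5.8) give $\int\theta\,d\tau\le C$ and $\int A'\,d\tau\le C\epsilon$. By (5.7), on the rectangle $s^\pm-b^\pm\to0$ in $L^1$, and $\xi:=(\chi^++\chi^-)/(2t)$ is bounded in $L^1$. Since $\partial_ph_K=-(s^+-s^-)/2$,
$$b_K:=\tfrac12(b^+-b^-)\to-h_p\quad\text{in distributions}.$$

By (5.5), $\xi_p\le0$ and
$$\xi+\epsilon\xi_\tau=\tfrac12\bigl[(s-2b)^+-(s-2b)^-\bigr]=-b_K+o_{L^1}(1).$$
Hence $\xi\to h_p$ in distributions, and $h_{pp}\le0$ in $\mathcal O$. Since $h$ is also convex in $p$, it is affine in $p$ there. Convex functions are continuous, so for almost every $\tau$
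$$h(p,\tau)=B(\tau)\,(P(\tau)-p)_+,\qquad0\le B(\tau)<\infty.\tag{5.11}$$

Let $m(p,\tau)\ge0$ be the density of the absolutely continuous part of the measure $h_\tau$. On each rectangle in $\mathcal O$, $h$ is the affine interpolation in $p$ of two monotone functions of $\tau$. So $m(\cdot,\tau)$ is affine on $(0,P(\tau))$ for almost every $\tau$.

### 5.6. The speed of the triangle

On the same rectangle put
$$w^\pm=W^\pm/t^2,\qquad v^\pm=\pm(W_t)^\pm/t,\qquad m^\pm=t/(\epsilon y^\pm).$$
Then $w^\pm$ is bounded by (5.7), $2w^\pm+\epsilon w^\pm_\tau=v^\pm$, and $\partial_\tau h_K=(m^++m^-)/2$.

Let $\mathcal G(b,m)=(1+b^2)^2/m^2$, with value $+\infty$ at $m=0$. This function is convex on $m\ge0$, being the square of the positive convex function $(1+b^2)/m$. From (5.6) and $\sigma\ge\epsilon(1+b^2)$,
$$2w_p^\pm\ge(v^\pm)^2+\mathcal G(b^\pm,m^\pm).$$
For a smooth $f$ compactly supported inside the rectangle,
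$$\iint2f^2w_p^\pm=-2\iint ff_pv^\pm+O(\epsilon)\le\iint\bigl(f_p^2+f^2(v^\pm)^2\bigr)+O(\epsilon).$$
Average over the two signs, using that $\mathcal G$ is convex and even in $b$:
$$\iint f^2\,\mathcal G(b_K,\partial_\tau h_K)\le\iint f_p^2+O(\epsilon).$$

This holds uniformly for small translates of $f$. By Jensen's inequality it therefore remains true after mollifying $b_K$ and $\partial_\tau h_K$. Let $K\to\infty$, and then remove the mollification, using Fatou's lemma each time. We obtain $\iint f^2\mathcal G(B,m)\le\iint f_p^2$.

Take product test functions, with the $p$-factor in a countable dense family. For almost every $\tau$ this yields
$$(1+B^2)^2\int_0^P\frac{f^2}{m^2}\,dp\le\int_0^Pf'^2\,dp\tag{5.12}$$
for all Lipschitz $f$ with compact support in $(0,P)$. In particular the affine function $m$ is positive on $(0,P)$.

We claim that
$$(1+B^2)P\le\pi\,m(P/2).\tag{5.13}$$
Take $0<p_1<p_2<P$. Write $m(p_2)/m(p_1)=e^{2\gamma}$, and let $\bar m$ be the value of $m$ at the midpoint. If $\gamma\ne0$, use on $[p_1,p_2]$ the test function
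$$f=\sqrt m\,\sin\Bigl(\frac\pi{2\gamma}\log\frac m{m(p_1)}\Bigr),\qquad\text{for which}\quad-f''=\frac{m_p^2}{4m^2}\Bigl(1+\frac{\pi^2}{\gamma^2}\Bigr)f.$$
Since $m_p(p_2-p_1)=2\bar m\tanh\gamma$, inequality (5.12) gives
$$(1+B^2)^2(p_2-p_1)^2\le\bar m^2\Bigl(1+\frac{\pi^2}{\gamma^2}\Bigr)\tanh^2\gamma\le\pi^2\bar m^2.$$
The last step uses $\coth^2\gamma\ge\gamma^{-2}+\frac23$. If $\gamma=0$, the test function $\sin\bigl(\pi(p-p_1)/(p_2-p_1)\bigr)$ gives the same bound. Letting $p_1\to0$ and $p_2\to P$ proves (5.13).

### 5.7. Conclusion

By (5.11), the area $V(\tau)=2\int_0^\infty h\,dp=BP^2$ is finite, and it is nondecreasing in $\tau$. By (5.13), almost everywhere,
$$V'\ge2P\,m(P/2)\ge\frac2\pi\Bigl(P^2+\frac{V^2}{P^2}\Bigr).$$
This has two consequences. First, $V>0$ and $V'\ge\frac4\pi V$, so
$$V(\tau)\ge c\,e^{4\tau/\pi}\qquad(\tau\ge1).$$
Second, $(-1/V)'\ge\frac2\pi e^{-2\kappa\tau}$, because $P\le e^{\kappa\tau}$. Integrating from $\tau$ to $\infty$ gives
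$$V(\tau)\le\pi\kappa\,e^{2\kappa\tau}.$$
Both integrations are valid because the increment of a nondecreasing function is at least the integral of its derivative.

The two bounds are incompatible, since $2\kappa<4/\pi$. This proves Proposition 5.1, and with it Theorem B. ∎
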